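\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Sp{\mathbb{S}}
\def\g{\mathfrak{g}}
\def\K{\mathcal{K}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\Hess{\operatorname{Hess}}

\title{\textbf{Lie sphere geometry of compact Dupin hypersurfaces in $\Sp^{9}$, $\Sp^{13}$ and $\Sp^{19}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cecil and Ryan conjectured that every compact proper Dupin hypersurface of a sphere is Lie equivalent to an isoparametric one. The known counterexamples leave three cases undecided: four principal curvatures with multiplicities $(2,2)$ or $(4,5)$, and six principal curvatures of multiplicity two. We give explicit counterexamples in all three. Hence the conjecture holds for prescribed multiplicities exactly when there are at most three principal curvatures. When all multiplicities equal two, we also show that our examples are the only ones near the isoparametric hypersurfaces.
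\end{abstract}

\section{Introduction}

A hypersurface of $\Sp^n$ is \emph{proper Dupin} if the number $g$ of its distinct principal curvatures is constant, and each of them is constant along its own principal directions. Isoparametric hypersurfaces have this property, and Lie sphere transformations preserve it \cite{Pinkall}. In this paper a \emph{compact} hypersurface is also understood to be connected and embedded.

For compact proper Dupin hypersurfaces, Thorbergsson \cite{Th} proved that $g\in\{1,2,3,4,6\}$. By the work of Grove and Halperin \cite{GH} and Stolz \cite{Stolz}, the multiplicities are those of an isoparametric hypersurface. When $g\ge4$ the possibilities are:
\begin{itemize}
\item[(i)] $g=4$, with the multiplicities of a Clifford example of Ferus, Karcher and M\"unzner;
\item[(ii)] $g=6$, with multiplicity one, in $\Sp^7$;
\item[(iii)] $g=4$ with multiplicities $(2,2)$ in $\Sp^9$, $g=4$ with multiplicities $(4,5)$ in $\Sp^{19}$, or $g=6$ with multiplicity two in $\Sp^{13}$.
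\end{itemize}
The three cases in (iii) are realized by the principal orbits of
\begin{equation}\label{three}
\mathrm{SO}(5)\ \text{on}\ \Lambda^2\R^5,\qquad
\mathrm{U}(5)\ \text{on}\ \Lambda^2\C^5,\qquad
G_2\ \text{on}\ \g_2 .
\end{equation}

In 1985 Cecil and Ryan \cite[p.~184]{CR85} conjectured that every compact proper Dupin hypersurface is Lie equivalent to an isoparametric one. This is true for $g\le3$ \cite{CR78,Mi84}. Two constructions of 1989 show that it fails in general.\\

\noindent
{\bf Theorem A (Pinkall--Thorbergsson \cite{PT}, Miyaoka--Ozawa \cite{MO}):}
\emph{For all multiplicities in (i) and (ii) there are compact proper Dupin hypersurfaces that are not Lie equivalent to isoparametric ones.}\\

The first construction needs a Clifford system, and the second needs a Hopf fibration. Neither reaches (iii). They are still the two constructions presented in the recent surveys \cite{Ce25,Ce26}, and to our knowledge the conjecture has remained open in each case of (iii). Our main result, proved in Sections~3 and~4, decides all three.\\

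\noindent
{\bf Theorem B:}
\emph{Let $M$ be a principal orbit in the unit sphere of one of the representations \eqref{three}. There is a smooth family $M_r$, $|r|<\varepsilon$, of compact proper Dupin hypersurfaces with $M_0=M$ and with the same multiplicities as $M$. For $r\ne0$, $M_r$ has a non-constant Lie curvature and is not Lie equivalent to an isoparametric hypersurface. The $M_r$ with $0\le r<\varepsilon$ are pairwise Lie inequivalent.}

\emph{Consequently the Cecil--Ryan conjecture holds for given admissible multiplicities if and only if $g\le3$.}\\

In Section~5 we show that, for the two adjoint representations, there are no other deformations.\\

\noindent
{\bf Theorem C:}
\emph{Let $M$ be a principal adjoint orbit of $\mathrm{SO}(5)$ in $\Sp^9$ or of $G_2$ in $\Sp^{13}$. Every proper Dupin hypersurface that is sufficiently $C^3$-close to $M$ is Lie equivalent to $M_r$ for exactly one $r\in[0,\varepsilon)$.}\\

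The $G_2$ construction also yields compact proper Dupin hypersurfaces in $\Sp^7$ with $g=6$ which are not Lie equivalent to those of Miyaoka and Ozawa (Theorem~\ref{thm-S7}).

The approach has a parallel in the work of Xie, Li, Ma and Wang \cite{XLMW} on Wintgen ideal submanifolds. They lift a submanifold to the light cone and observe that its special curvature property is carried by its family of tangent spheres. The whole envelope of that family, a circle bundle, then inherits the property. For Dupin hypersurfaces the multiplicities are carried in a similar way by the linear functions tangent to a focal submanifold. We keep a space of such functions fixed, assemble a different null lift from it, and take the envelope, which is a sphere bundle.

For $g=4$ this amounts to a linear deformation of a focal submanifold that keeps it in a sphere. That device is due to Pinkall and Thorbergsson \cite{PT}; we apply it to a Pl\"ucker quadric instead of a Clifford quadric. Quadrics through such focal submanifolds were also studied by Solomon \cite{So}. For $g=6$ we use a further step. The focal submanifold is a linear projection of a Grassmannian, and one of the coordinates lost in the projection becomes a second time-like coordinate of the lift.

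Finally we point out two limits of these results. Theorem~C concerns a neighborhood of $M$, and we do not claim a global classification. Also, Miyaoka \cite{Mi89} and Cecil, Chi and Jensen \cite{CCJ} considered the conjecture under the extra hypothesis of constant Lie curvatures, which our examples do not satisfy.

\section{Submanifold theory in Lie sphere geometry}

We begin by recalling some standard material, which can be found in \cite{Ce08,CR15}. Write vectors of $\R^{n+3}_2$ as $(a,X,b)$ with $X\in\R^{n+1}$, and put
\[
\langle(a,X,b),(a',X',b')\rangle=-aa'+X\cdot X'-bb'.
\]
Null directions correspond to oriented spheres of $\Sp^n$, and Lie sphere transformations are induced by $\mathrm{O}(n+1,2)$. A hypersurface $X$ with unit normal $\mathbf n$ has the \emph{Legendre lift}
\[
\lambda=\mathrm{Span}\{(1,X,0),(0,\mathbf n,1)\}.
\]
Let $K$ be a nonzero local section of a Legendre immersion $\lambda$. It is a \emph{curvature sphere} at a point if $dK(Z)\in\lambda$ for some tangent vector $Z\neq0$. The dimension of the space of such $Z$ is its multiplicity. For a hypersurface, the curvature spheres are $k(1,X,0)+(0,\mathbf n,1)$ with $k$ a principal curvature. Their multiplicities are Lie invariants. So are their cross ratios on the projective line $\lambda$, which are called \emph{Lie curvatures}.

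We need two classical facts.
\begin{itemize}
\item[(a)] A principal curvature of constant multiplicity at least two is constant along its principal directions.
\item[(b)] (M\"unzner \cite{Mu}) A compact isoparametric hypersurface has principal curvatures $\cot(\theta_0+j\pi/g)$. It is a tube of some radius $\theta\in(0,\pi/g)$ over either focal submanifold $N$. Every unit normal of $N$ has a shape operator with eigenvalues $\cot(j\pi/g)$, $1\le j\le g-1$, whose multiplicities are among those of the hypersurface.
\end{itemize}

Suppose $g=2k\ge4$. Choose an affine coordinate $t$ on $\lambda$ that puts a given curvature sphere at $\infty$, and let $t_1<\dots<t_{g-1}$ be the others. Then
\begin{equation}\label{Psi}
\Psi=\frac{t_{k+1}-t_k}{t_k-t_{k-1}}>0
\end{equation}
is a Lie curvature up to sign. It is replaced by $1/\Psi$ when the orientation of $\lambda$ is reversed. For a compact $M$, let $\delta(M)$ be the maximum of $\max(\Psi,1/\Psi)$ over all points and all choices of the sphere at $\infty$. This number is a Lie invariant. By (b),
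\begin{equation}\label{delta}
\delta(M)=1\quad\text{if $M$ is isoparametric.}
\end{equation}

Next we describe envelopes. By a \emph{null lift} of a manifold $N^d$, $d\le n-2$, we mean a map
\[
Y=(1,x,y):N\to\R^{n+3}_2,\qquad\langle Y,Y\rangle=0,\quad\langle dY,dY\rangle>0 .
\]
Its \emph{envelope} is
\[
\widehat N=\{(p,\nu):\ S=(0,\nu,1)\ \text{is null and orthogonal to}\ Y(p)\ \text{and}\ dY(T_pN)\},
\]
equipped with $\lambda=\mathrm{Span}\{Y,S\}$. The space $\{Y,dY\}^\perp/\R Y$ is Lorentzian of dimension $n+1-d$, so $\widehat N$ is a bundle of $(n-1-d)$-spheres over $N$. If $y=0$, it is the unit normal bundle of $x:N\to\Sp^n$. For a fixed vector $K\in\lambda(p,\nu)$, the function $f_K=\langle K,Y\rangle$ on $N$ has a critical point at $p$.

\begin{lemma}\label{lem-env}
The map $\lambda$ is a Legendre immersion. Its curvature spheres at $(p,\nu)$ are $Y(p)$, with multiplicity $n-1-d$, and those $K=S+tY$ for which $\Hess_pf_K$ is degenerate. The multiplicity of such a $K$ is the nullity of $\Hess_pf_K$.
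\end{lemma}
\begin{proof}
The Legendre condition $\langle dY,S\rangle=0$ holds by definition. In the Euclidean space $\lambda^\perp/\lambda$ of dimension $n-1$, let $\mathcal H$ be the image of $dY(T_pN)$. On vectors tangent to the fiber, $dY$ vanishes and $dS$ is an isomorphism onto $\mathcal H^\perp$. This shows that $\lambda$ is an immersion, and proves the assertion about $Y$.

Let $K=S+tY$ with $t$ constant, and let $Z\in T\widehat N$ project to $\bar Z\in T_pN$. Differentiating $\langle K,dY\rangle=0$ gives
\[
\langle dK(Z),dY(Z')\rangle=-\Hess_pf_K(\bar Z,Z'),\qquad Z'\in T_pN.
\]
So the $\mathcal H$-component of $dK(Z)$ vanishes exactly when $\bar Z$ is in the kernel of the Hessian. Each $\bar Z$ has exactly one lift $Z$ for which the $\mathcal H^\perp$-component vanishes.
\end{proof}

The following proposition is the common mechanism of our examples.

\begin{proposition}\label{prop-def}
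Let $M$ be a compact isoparametric hypersurface with $g=4$ or $6$, written as the tube of radius $\theta$ over a focal submanifold $x_0:N\to\Sp^n$. Let $\mathcal L$ be a vector space of smooth functions on $N$. Assume that there is an integer $\mu\ge2$ such that
\begin{itemize}
\item all multiplicities of $M$ lie in $[\mu,2\mu)$;
\item at each critical point of each $f\in\mathcal L$, the nullity of the Hessian is $0$ or at least $\mu$.
\end{itemize}
Let $Y_r=(1,x_r,y_r)$ be a smooth family of maps with components in $\mathcal L$, such that $\langle Y_r,Y_r\rangle=0$ and $Y_0=(1,x_0,0)$. Then the following hold for small $|r|$.

(1) The map
\begin{equation}\label{Xr}
X_r=\cos\theta\;x_r+(\sin\theta-y_r\cos\theta)\,\nu:\ \widehat N_r\to\Sp^n
\end{equation}
embeds the envelope of $Y_r$ as a proper Dupin hypersurface $M_r$. It has the multiplicities of $M=M_0$, and its Legendre lift is Lie equivalent to the envelope.

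(2) The normal velocity of $M_r$ at $r=0$ is $\langle\dot Y,S\rangle$, where $\dot Y=\partial_rY_r|_{r=0}$.

(3) If $Y_r(p)$ is semialgebraic in $(r,p)$ and $\delta(M_r)>1$ for $r>0$, then the $M_r$ with $r\ge0$ are pairwise Lie inequivalent.
\end{proposition}
\begin{proof}
By compactness, $Y_r$ is a null lift for small $r$, and the bundles $\widehat N_r$ vary smoothly. Apply the Lie transformation
\[
(a,X,b)\mapsto(a\cos\theta+b\sin\theta,\ X,\ -a\sin\theta+b\cos\theta).
\]
It sends $\cos\theta\,Y_r+(\sin\theta-y_r\cos\theta)S$ to $(1,X_r,0)$. Since $X_0$ is the tube map, $X_r$ is an embedding for small $r$, and the transformed envelope is its Legendre lift.

The curvature spheres of $M_r$ form $g$ clusters, one near each curvature sphere of $M$ and with the same total multiplicity. By Lemma~\ref{lem-env}, $Y_r$ fills its own cluster. Each remaining curvature sphere $K$ has multiplicity at least $\mu$, because $f_K\in\mathcal L$. A cluster has total multiplicity less than $2\mu$, so it consists of one curvature sphere. Fact (a) now gives (1).

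For a variation of a null plane $\lambda$, the expression $\langle\dot K,K'\rangle$ defines a skew form on $\lambda$. By the Legendre condition it is unaffected by reparametrization. Its value on the basis $(1,X,0)$, $(0,\mathbf n,1)$ is the normal velocity. At $r=0$ this basis corresponds to a rotation of the basis $Y_0,S$. This proves (2).

In (3), $r\mapsto\delta(M_r)$ is continuous and semialgebraic, so it is constant or strictly monotone on some interval $[0,\varepsilon)$. By \eqref{delta} and the hypothesis, it is strictly increasing there.
\end{proof}

From now on we compute $\Psi$ on $\widehat N_r$ with the coordinate $t$ of $S+tY_r$, or a positive multiple of it. Then $\Psi$ is a continuous function on the connected manifold $\widehat N_r$.

\section{Dupin hypersurfaces with six principal curvatures}

Let $N\subset\Lambda^2\R^7$ be the Grassmannian of oriented planes $\xi=u\wedge v$, with $u,v$ orthonormal. Let $\mathcal L$ consist of the restrictions to $N$ of the affine functions on $\Lambda^2\R^7$.

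\begin{lemma}\label{lem-even}
Every $f\in\mathcal L$ has even nullity at each of its critical points. If $e_1,\dots,e_7$ is an orthonormal basis and
\[
a=a_1\,e_1\wedge e_2+a_2\,e_3\wedge e_4+a_3\,e_5\wedge e_6,
\]
then $a\cdot\xi$ is critical at $e_1\wedge e_2$. Its Hessian there has eigenvalues $-a_1$, $-a_1\pm a_2$, $-a_1\pm a_3$, each counted twice.
\end{lemma}
\begin{proof}
For $Z,Z'\perp e_1,e_2$, the normalization of $(e_1+Z)\wedge(e_2+Z')$ equals
\[
e_1\wedge e_2+Z\wedge e_2+e_1\wedge Z'+Z\wedge Z'-\tfrac12(|Z|^2+|Z'|^2)\,e_1\wedge e_2
\]
up to terms of third order. So $a\cdot\xi$ is critical at $e_1\wedge e_2$ if and only if $a=a_1\,e_1\wedge e_2+a'$ with $a'\in\Lambda^2\{e_1,e_2\}^\perp$. In that case the Hessian is
\[
2\,a'\cdot(Z\wedge Z')-a_1(|Z|^2+|Z'|^2).
\]
It is invariant under the complex structure $(Z,Z')\mapsto(-Z',Z)$. Both assertions follow.
\end{proof}

Now write $\R^7=\R e\oplus\C^3$, $u=(u_0,U)$ and $v=(v_0,V)$. Put
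\begin{equation}\label{coord}
\begin{gathered}
H=\frac{1}{2i}(VU^*-UV^*),\qquad h=\tr H=\mathrm{Im}(U^*V),\qquad H_0=H-\frac h3 I,\\
w=u_0V-v_0U,\qquad z=\overline{U\times V}.
\end{gathered}
\end{equation}
Here $U\times V$ is the complex bilinear cross product. These expressions are real bilinear and alternating in $(u,v)$, so they are linear functions of $\xi\in\Lambda^2\R^7$. They are $\mathrm{SU}(3)$-equivariant. Give Hermitian matrices the norm $|H|^2=\tr H^2$. Evaluation on the standard basis shows that
\begin{equation}\label{isom}
\xi\mapsto(H_0,\ h/\sqrt3,\ w,\ z/\sqrt2)
\end{equation}
is a linear isometry onto $\mathrm{Herm}_0(3)\oplus\R\oplus\C^3\oplus\C^3$.

Let $\xi\in N$ and set $\Delta=|U|^2|V|^2-(\mathrm{Re}\,U^*V)^2$. Then
\[
\Delta+|w|^2=1,\qquad|z|^2=\Delta-h^2,\qquad\tr H^2=\tfrac12(\Delta+h^2).
\]
Moreover $z$ is Hermitian orthogonal to $U$ and $V$. Hence on $N$ we have
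\begin{equation}\label{quadrics}
h^2+|w|^2+|z|^2=1,\qquad|H_0|^2=\tfrac12|z|^2+\tfrac23h^2,\qquad z^*w=0 .
\end{equation}

For $|r|<1$, define $Y_r=(1,x_r,y_r):N\to\R^{16}_2$ by
\begin{equation}\label{Y6}
x_r=\Big(\sqrt{\tfrac{3+r^2}{2}}\;H_0,\ \ iw-\tfrac12\sqrt{1-r^2}\;z\Big),\qquad y_r=-\frac{r\,h}{\sqrt3}.
\end{equation}
Its components lie in $\mathcal L$. It is null, because \eqref{quadrics} gives
\[
|x_r|^2-y_r^2=\Big(\frac{3+r^2}{4}+\frac{1-r^2}{4}\Big)|z|^2+\Big(\frac{3+r^2}{3}-\frac{r^2}{3}\Big)h^2+|w|^2=1 .
\]

\begin{lemma}\label{lem-focal}
The map $x_0$ embeds $N$ as a focal submanifold of the family of adjoint orbits of $G_2$ in $\Sp^{13}$.
\end{lemma}
\begin{proof}
We use the standard description of $G_2$ \cite{Br}. It is the stabilizer of the $3$-form $e^*\wedge\omega+\mathrm{Re}\det$, where $\omega(U,V)=\mathrm{Im}(U^*V)$. It is transitive on orthonormal pairs, and the stabilizer of $e$ is $\mathrm{SU}(3)$. Its Lie algebra is the kernel of the associated cross product $\Lambda^2\R^7\to\R^7$, which in our notation is
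\[
u\times v=(h,\ iw+z).
\]
Thus $\g_2=\{h=0,\ z=-iw\}$. By \eqref{isom}, the orthogonal projection of $\xi$ to $\g_2$ has the orthonormal coordinates
\[
\big(H_0,\ \sqrt{2/3}\;iw-z/\sqrt6\big)=\sqrt{2/3}\;x_0(\xi).
\]
We identify $\g_2$ with $\mathrm{Herm}_0(3)\oplus\C^3$ by these coordinates. Then $x_0$ is $G_2$-equivariant, and its image is one orbit.

Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\C^3$, and put $\xi_0=\epsilon_1\wedge i\epsilon_1$. The point $x_0(\xi_0)$ is a multiple of $(\diag(2,-1,-1),0)$, so it is fixed by an $\mathrm{SU}(2)$. The orbit is therefore singular, of dimension $10=\dim N$. Adjoint orbits are simply connected, so the covering $x_0$ is a diffeomorphism onto it.
\end{proof}

\begin{proof}[Proof of Theorem B for $G_2$]
By Lemmas~\ref{lem-even} and~\ref{lem-focal}, Proposition~\ref{prop-def} applies with $\mu=2$. It remains to compute $\Psi$.

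At $\xi_0$ we have $H=\diag(1,0,0)$ and $w=z=0$. Put $b=(1+r^2)/2$. By \eqref{Y6},
\[
\langle Y_r(\xi_0),Y_r\rangle=-1+\tr\big(\diag(1,-b,-b)\,H\big).
\]
Let $S=(0,\nu,1)$, where
\[
\nu=\Big(\sqrt{\tfrac{3}{2(3+r^2)}}\;D,\ 0\Big),\qquad
D=\diag\Big(-\frac{2r}{3},\ \frac r3+1,\ \frac r3-1\Big).
\]
Since $\tr D^2=\frac23(3+r^2)$, the vector $S$ is null. Also
\[
\langle S,Y_r\rangle=\frac{\sqrt3}{2}\tr\big(\diag(0,r+1,r-1)\,H\big).
\]
Note that $\tr(\diag(a_1,a_2,a_3)H)=\big(\sum_j a_j\,\epsilon_j\wedge i\epsilon_j\big)\cdot\xi$. By Lemma~\ref{lem-even}, $\langle S,Y_r\rangle$ vanishes at $\xi_0$ together with its differential. So $(\xi_0,\nu)\in\widehat N_r$.

For $K=S+\frac{\sqrt3}{2}\,t\,Y_r(\xi_0)$, the function $f_K$ corresponds, up to a constant factor and an additive constant, to
\[
(a_1,a_2,a_3)=(t,\ r+1-bt,\ r-1-bt).
\]
Its Hessian degenerates when $a_1\in\{0,\pm a_2,\pm a_3\}$. By Lemma~\ref{lem-env}, the curvature spheres are $t=\infty$ and
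\begin{equation}\label{six}
t_1=\frac{-2}{1-r},\quad t_2=\frac{-2(1-r)}{3+r^2},\quad t_3=0,\quad
t_4=\frac{2(1+r)}{3+r^2},\quad t_5=\frac{2}{1+r}.
\end{equation}
Therefore
\begin{equation}\label{value}
\Psi(\xi_0,\nu)=\frac{1+r}{1-r}.
\end{equation}
So $\delta(M_r)>1$ for $r\ne0$. Now \eqref{delta} and Proposition~\ref{prop-def}(3) give both inequivalence statements.

Finally, let $\Theta(a,X,b)=(a,-X,b)$. Then $Y_r(-\xi)=\Theta\,Y_{-r}(\xi)$, and $\Theta$ preserves the normalization of $S$. Hence at a point of $\widehat N_r$ over $-\xi_0$, the function $\Psi$ takes the value \eqref{value} with $r$ replaced by $-r$. It is therefore not constant.
\end{proof}

Intersecting with a great sphere gives new examples of type (ii) as well.

\begin{theorem}\label{thm-S7}
Let $\Sp^7\subset\Sp^{13}$ be the fixed set of $\iota(H_0,\zeta)=(\overline{H_0},-\bar\zeta)$. For small $r\ne0$, $M_r\cap\Sp^7$ is a compact proper Dupin hypersurface of $\Sp^7$ with six principal curvatures. It is not Lie equivalent to the preimage of any hypersurface of $\Sp^4$ under the Hopf fibration.
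\end{theorem}
\begin{proof}
The involution $\sigma(u_0,U)=(-u_0,\bar U)$ belongs to $G_2$. The map $\xi\mapsto-\sigma\xi$ preserves $N$ and sends $(H,w,z)$ to $(\bar H,\bar w,-\bar z)$. So it fixes $y_r$ and changes $x_r$ to $\iota x_r$. Hence $\iota$ preserves $M_r$ and its unit normal, and $\iota=-\mathrm{Ad}\,\sigma$ on $\g_2$.

The fixed space of $\iota$ is thus the isotropy representation of $G_2/\mathrm{SO}(4)$. Accordingly $M_0\cap\Sp^7$ is a principal orbit of $\mathrm{SO}(4)$, and it has six simple principal curvatures. The hypersurface $M_r\cap\Sp^7$ is a small normal graph over it, so its principal curvatures are simple too. Its shape operator is the restriction of that of $M_r$. Hence it inherits the Dupin property.

If a hypersurface of $\Sp^4$ has principal curvatures $\cot\theta_j$, then its Hopf preimage has principal curvatures $\cot\frac{\theta_j}{2}$ and $\cot\frac{\theta_j+\pi}{2}$ \cite{MO}. So there is a projective involution of $\lambda$ that exchanges each of the six curvature spheres with the opposite one in the cyclic order. This property is Lie invariant.

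The point $X_r(\xi_0,\nu)$ used above lies in $\Sp^7$. There, an involution exchanging $t_3=0$ and $\infty$ has the form $t\mapsto c/t$, so the property requires $t_1t_4=t_2t_5$. By \eqref{six} this holds only for $r=0$.
\end{proof}

\section{Dupin hypersurfaces with four principal curvatures}

Let $\mathbb F=\R$ or $\C$, and let
\[
N=\{u\wedge v:\ u,v\ \text{orthonormal in}\ \mathbb F^5\}\subset\Lambda^2\mathbb F^5 .
\]
This is a singular orbit of the corresponding representation in \eqref{three}. It is thus a focal submanifold of the family with multiplicities $(2,2)$ in $\Sp^9$, or $(4,5)$ in $\Sp^{19}$.

Define a real symmetric operator $B$ on $\Lambda^2\mathbb F^5$ by
\[
B\xi\cdot\xi=2\,\mathrm{Re}(\xi_{12}\xi_{34}-\xi_{13}\xi_{24}+\xi_{14}\xi_{23}).
\]
It has norm one, and $B\xi\cdot\xi=0$ on $N$ by the Pl\"ucker relation. Therefore
\begin{equation}\label{Y4}
Y_r=\big(1,\ (I+rB)^{1/2}\xi,\ 0\big),\qquad|r|<1,
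\end{equation}
is null on $N$.

\begin{proof}[Proof of Theorem B for $\mathrm{SO}(5)$ and $\mathrm U(5)$]
Let $\mathcal L$ again consist of the affine functions. A member of $\mathcal L$ that is critical at $p\in N$ has linear part $\alpha p+\beta\nu$, with $\nu$ a unit normal of $N$ in the sphere. Its Hessian is $\beta A_\nu-\alpha I$, where $A_\nu$ is the shape operator. By fact (b), the nullity is $0$, or $\dim N$, or one of the two multiplicities. So Proposition~\ref{prop-def} applies, with $\mu=2$ for $\mathbb F=\R$ and $\mu=4$ for $\mathbb F=\C$.

Take $\xi_0=e_1\wedge e_2$ and the unit normal $\xi_1=e_3\wedge e_4$ of $N$ at $\xi_0$. The operator $B$ exchanges $\xi_0$ and $\xi_1$. With $s=\pm\sqrt{1-r^2}$, put
\[
S=\big(0,\ s(I+rB)^{-1/2}\xi_1,\ 1\big).
\]
Then $S$ is null and $\langle S,Y_r\rangle=s\,\xi_1\cdot\xi$, so $S$ defines a point of $\widehat N_r$ over $\xi_0$. For $K=S+tY_r(\xi_0)$, the linear part of $f_K$ is
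\[
t\,\xi_0+(s+rt)\,\xi_1 .
\]
Since $A_{\xi_1}$ has eigenvalues $1,0,-1$, the curvature spheres are
\[
t=\infty,\qquad t=0,\qquad t=\frac{s}{1-r},\qquad t=\frac{-s}{1+r}.
\]
Thus $\Psi=\frac{1+r}{1-r}$ when $s>0$, and $\Psi=\frac{1-r}{1+r}$ when $s<0$. For $r\ne0$ these values differ from each other and from $1$. We conclude by \eqref{delta} and Proposition~\ref{prop-def}(3).

The last sentence of Theorem~B follows from the three cases just treated, Theorem~A, and the known results for $g\le3$.
\end{proof}

\section{A local classification result}

In this section $G$ is $\mathrm{SO}(5)$ or $G_2$, and $E$ is its standard module $\R^5$ or $\R^7$. Let $T$ be a maximal torus, with Lie algebra $\mathfrak t$ and Weyl group $W$. Let $M\cong G/T$ be a principal orbit in the unit sphere $\Sp^n\subset\g$, with position vector $X$ and unit normal $\mathbf n$.

The principal spaces $T_\alpha$ of $M$ are the root planes, one for each positive root $\alpha$. The leaves of $T_\alpha$ are round $2$-spheres. They are the $G$-translates of the orbit of the rank one subgroup $G_\alpha$ through a point of $M\cap\mathfrak t$. We first study the space
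\[
\K=\{\eta\in C^\infty(M):\ \eta\ \text{restricts to an affine function on every leaf}\},
\]
which will be the space of infinitesimal Dupin deformations.

For $\eta\in C^{2,\gamma}(M)$ small, with $0<\gamma<1$ fixed, let $A_\eta$ be the shape operator of the graph $\cos\eta\,X+\sin\eta\,\mathbf n$. Its eigenvalues form $g$ clusters, each with a two-dimensional spectral subspace. The spectral projection restricts to an isomorphism $j_\alpha$ from $T_\alpha$ onto the corresponding subspace. Define
\[
\mathcal D(\eta)=\big(\text{trace-free part of}\ j_\alpha^{-1}A_\eta j_\alpha\big)_{\alpha>0}.
\]
This is a smooth function of the $2$-jet of $\eta$, and hence a smooth map from a neighborhood of $0$ in $C^{2,\gamma}$ to $C^{0,\gamma}$. A graph has exactly $g$ principal curvatures at every point if and only if $\mathcal D(\eta)=0$.

\begin{lemma}\label{lem-unique}
The kernel of the linearization of $\mathcal D$ at $0$ is $\K$, and it is finite dimensional. Let $\Pi$ be the $L^2$-projection onto $\K$. Two sufficiently small solutions of $\mathcal D(\eta)=0$ with the same image under $\Pi$ coincide.
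\end{lemma}
\begin{proof}
The first variation of the shape operator $A$ is $\Hess\eta+\eta(A^2+I)$. So the linearization is
\[
L\eta=\big(\text{trace-free part of}\ \Hess\eta|_{T_\alpha}\big)_{\alpha>0}.
\]
The leaves are umbilic in $M$, so here we may use the intrinsic Hessian of the leaf. On a round $2$-sphere, the functions with pure trace Hessian are exactly the affine ones.

A nonzero covector $\zeta$ is nonzero on some plane $T_\alpha$, and there $\zeta\otimes\zeta$ has rank one. Hence $L$ has injective symbol. Its kernel therefore consists of smooth functions, equals $\K$, and is finite dimensional. The Schauder estimate takes the form
\[
\|\eta\|_{2,\gamma}\le C\big(\|L\eta\|_{0,\gamma}+\|\Pi\eta\|\big).
\]
If $\eta,\eta'$ are small solutions, the mean value inequality for $\mathcal D-L$ gives
\[
\|L(\eta-\eta')\|_{0,\gamma}\le\frac1{2C}\|\eta-\eta'\|_{2,\gamma}.
\]
When $\Pi\eta=\Pi\eta'$, the two inequalities force $\eta=\eta'$.
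\end{proof}

Recall that $\Lambda^2\g=\g\oplus R'$ with $R'$ irreducible. For $\mathrm{SO}(5)$, $R'$ has highest weight $(2,1)$ and dimension $35$. For $G_2$, it has highest weight $3\omega_1$ and dimension $77$.

\begin{lemma}\label{lem-dim}
$\dim\K\le1+\dim E+2\dim\g+\dim R'$.
\end{lemma}
\begin{proof}
By the Peter--Weyl theorem, $\K\otimes\C=\bigoplus R^*\otimes R_0$, summed over the irreducible complex $G$-modules $R$. Here $R_0\subset R^T$ consists of the zero weight vectors which, under each $G_\alpha$, have only components of spin $0$ and spin $1$. The subspace $R_0$ is $W$-invariant.

Consider a zero weight vector of spin $j$ for $G_\alpha$. The reflection $s_\alpha$ acts on it by $(-1)^j$, and the $\alpha$-part of the Casimir operator acts by $|\alpha|^2j(j+1)$. So on $R_0$ the Casimir operator of $\g$ equals
\begin{equation}\label{Cas}
\sum_{\alpha>0}|\alpha|^2(1-s_\alpha).
\end{equation}
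(This identity is known from the theory of the Casimir connection; see \cite{MTL}.)

Normalize short roots by $|\alpha|^2=2$, and put $k=g/2$. There are $k$ short and $k$ long positive roots, and the long ones have $|\alpha|^2=2k$. On an irreducible module of the dihedral group $W$, the averages of the short and of the long reflections act by scalars $(c_s,c_l)$. These are $(\pm1,\pm1)$ in dimension one and $(0,0)$ in dimension two. If $R_0\ne0$, then by \eqref{Cas} the Casimir eigenvalue of $R$ is $2k(1-c_s)+2k^2(1-c_l)$. We compare this with the highest weight formula.

For $\mathrm{SO}(5)$ the allowed values are $0,8,12,16,24$. The highest weight $(p,q)$, with integers $p\ge q\ge0$, gives $2p(p+3)+2q(q+1)$. The values up to $24$ are
\[
0,\ 8,\ 12,\ 20,\ 24\qquad\text{for}\qquad(0,0),\ (1,0),\ (1,1),\ (2,0),\ (2,1).
\]

For $G_2$ the allowed values are $0,12,24,36,48$. The highest weight $p\omega_1+q\omega_2$ gives $2p^2+6pq+6q^2+10p+18q$. The values up to $48$ are
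\[
0,\ 12,\ 24,\ 28,\ 42,\ 48\qquad\text{for}\qquad(0,0),\ (1,0),\ (0,1),\ (2,0),\ (1,1),\ (3,0).
\]

In both cases $R$ must be the complexification of $\R$, $E$, $\g$ or $R'$. The first three have zero weight spaces of dimensions $1$, $1$ and $2$.

For $R'$ the eigenvalue is the largest allowed one, so $W$ acts on $R_0$ by the sign character. The element $-1\in W$ is a rotation and has sign $+1$, so it fixes $R_0$. On the other hand, with root vectors $E_{\pm\alpha}$,
\[
(\Lambda^2\g_\C)^T=\Lambda^2\mathfrak t_\C\oplus\bigoplus_{\alpha>0}\C\,E_\alpha\wedge E_{-\alpha},
\]
and this element sends each $E_\alpha\wedge E_{-\alpha}$ to its negative. Thus $R_0\subset\Lambda^2\mathfrak t_\C$, and $\dim R_0\le1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We move the hypersurfaces $M_r$ by Lie transformations, and show that the resulting family accounts for all of $\K$.

As a $G$-module,
\[
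\mathfrak{so}(n+1,2)=\g\oplus\mathfrak m,\qquad\mathfrak m=\R\oplus\g\oplus\g\oplus R' .
\]
For $b\in\mathfrak m$, let $\Lambda(b)$ be the normal velocity of $\exp(tb)M$ at $t=0$. Lie transformations preserve multiplicities, so $\Lambda(b)\in\K$.

Up to signs, the four summands of $\mathfrak m$ give the constants and the functions $c\cdot X$, $c'\cdot\mathbf n$ and $ZX\cdot\mathbf n$, with $c,c'\in\g$ and $Z\in R'$. The second and third kinds are matrix coefficients of the irreducible module $\g_\C$ at two independent vectors of $\mathfrak t$, so they are independent. The fourth kind does not vanish identically, since $M$ is not invariant under $\mathrm{SO}(n+1)$. By Schur's lemma, $\Lambda$ is injective.

Next, the family $M_r$ is invariant under the stabilizer of a unit vector $e\in E$. This is $\mathrm{SU}(3)$ for \eqref{Y6}, and $\mathrm{SO}(4)$ with $e=e_5$ for \eqref{Y4}. Since $G$ is transitive on the unit sphere of $E$, we may define
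\[
M_a=\phi\,M_r\qquad\text{for}\quad a=r\,\phi e,\quad r\ge0,\quad\phi\in G .
\]
By Proposition~\ref{prop-def}(2), the normal velocity of $\phi M_r$ at $r=0$ is $\ell(\phi e)$, where
\[
\ell(a)=\frac1{\sqrt3}\,a\cdot(u\times v)\quad\text{for}\ G_2,\qquad
\ell(a)=\frac12\,B_a\xi\cdot\nu\quad\text{for}\ \mathrm{SO}(5).
\]
Here $B_a$ is the symmetric operator with $B_a\xi\cdot\xi=*(a\wedge\xi\wedge\xi)$, so that $B_{e_5}=B$. In both cases $\ell:E\to\K$ is linear, equivariant and nonzero. The module $E$ is irreducible and does not occur in $\mathfrak m$. So the map
\[
(b,a)\mapsto\Lambda(b)+\ell(a),\qquad\mathfrak m\oplus E\to\K,
\]
is injective. By Lemma~\ref{lem-dim} it is an isomorphism.

For small $(b,a)$, the hypersurface $\exp(b)M_a$ is the graph of a function $\eta_{b,a}$ with $\mathcal D(\eta_{b,a})=0$. This function depends smoothly on $(b,r,\phi)$, and $G$ is compact. Hence it is continuous in $(b,a)$, and
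\[
\eta_{b,a}=\Lambda(b)+\ell(a)+O(|b|^2+|a|^2)\qquad\text{in}\ C^{2,\gamma}.
\]
Thus $(b,a)\mapsto\Pi\eta_{b,a}$ is continuous, and it has an invertible differential at the origin. By Brouwer's fixed point theorem, the image of any neighborhood of the origin contains a neighborhood of $0\in\K$.

Now let a proper Dupin hypersurface be $C^3$-close to $M$. It is the graph of a function $\eta$ that is small in $C^{2,\gamma}$. Every cluster of its principal curvatures has total multiplicity two. We interpret no further hypothesis here: it remains to see that each cluster is a single principal curvature.

Suppose a cluster splits. The hypersurface is proper Dupin, so that cluster consists of two simple principal curvatures at every point. Their principal directions then split $T_\alpha$, up to the isomorphism $j_\alpha$, into two continuous line bundles. But $T_\alpha$ restricted to one of its leaves is the tangent bundle of a $2$-sphere, which has no line subbundle. So no cluster splits, and $\mathcal D(\eta)=0$.

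Choose a small $(b,a)$ with $\Pi\eta_{b,a}=\Pi\eta$. By Lemma~\ref{lem-unique}, $\eta=\eta_{b,a}$. The hypersurface is therefore Lie equivalent to $M_{|a|}$. The uniqueness of $r=|a|$ follows from Theorem~B.
\end{proof}

\begin{remark}
The proof used only that the number of distinct principal curvatures is constant. It also shows that every such hypersurface near $M$ is invariant under a group of Lie transformations isomorphic to $\mathrm{SO}(4)$ in $\Sp^9$, and to $\mathrm{SU}(3)$ in $\Sp^{13}$.
\end{remark}

\end{document}
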